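\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\bl}{\boldsymbol}
\newcommand{\tom}{\tilde\omega}
\newcommand{\jn}{\langle n\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of the inviscid limit outside a rotating disc]
{A short proof of the vanishing viscosity limit for 2D stationary Navier-Stokes flows outside a rotating disc}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
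Pan and Zhao constructed stationary Navier-Stokes flows with viscosity $\e^2$ outside a disc whose boundary velocity is a perturbation of size $\dl$ of a rigid rotation. They showed that these flows equal a potential vortex plus a Prandtl layer, up to an error $C\e\dl r^{-2}$. We give a short, self-contained proof of this theorem. In the variable $y=\e^{-1}\ln r$, the rescaled vorticity is the fixed point of a map that is a contraction uniformly in $\e\in[0,\e_0]$. The fixed point at $\e=0$ is the vorticity of the Prandtl layer, and the error bound follows by comparing two fixed points. No higher-order expansion, energy estimate or pressure estimate is needed. The application to large perturbations of a fast rotation at fixed viscosity follows by scaling.
\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\bR^2$ be the unit disc, and let $(r,\theta)$ be polar coordinates with unit vectors $\bl e_r,\bl e_\theta$. We study the stationary Navier-Stokes equations in $\bR^2\setminus B$,
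\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\bl u^\e\cdot\nabla\bl u^\e+\nabla p^\e-\e^2\Delta\bl u^\e=0,\qquad \nabla\cdot\bl u^\e=0,\\
&\bl u^\e\big|_{\p B}=(\omega+\dl f(\theta))\bl e_\theta,\qquad \bl u^\e\big|_{r\to\infty}=0.
\end{aligned}
\right.
\end{equation}
The rotation speed $\omega>0$ and the smooth function $f$ on $\bT=\bR/2\pi\bZ$ are given, while $\e$ and $\dl$ are small and unrelated to each other.

Problem 11b of Yudovich \cite{Yu} asks for the behavior of stationary flows as the viscosity vanishes. Pan-Zhao \cite{PZ} constructed solutions of \eqref{ns} and described them both as $\e\to0$ and as $r\to\infty$. Our purpose is to give a much simpler proof of their theorem.

With $\bl u^\e=u^\e\bl e_\theta+v^\e\bl e_r$, system \eqref{ns} reads
\begin{equation}\label{nspolar}
\left\{
\begin{aligned}
&u^\e u^\e_\theta+rv^\e u^\e_r+u^\e v^\e+p^\e_\theta-\e^2\Big(\frac{u^\e_{\theta\theta}}r+ru^\e_{rr}+u^\e_r+\frac2rv^\e_\theta-\frac{u^\e}r\Big)=0,\\
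&u^\e v^\e_\theta+rv^\e v^\e_r-(u^\e)^2+rp^\e_r-\e^2\Big(\frac{v^\e_{\theta\theta}}r+rv^\e_{rr}+v^\e_r-\frac2ru^\e_\theta-\frac{v^\e}r\Big)=0,\\
&u^\e_\theta+(rv^\e)_r=0,\\
&(u^\e,v^\e)(\theta,1)=(\omega+\dl f(\theta),0),\qquad (u^\e,v^\e)\big|_{r\to\infty}=0.
\end{aligned}
\right.
\end{equation}

\medskip
{\bf\noindent The limiting Euler flow and its boundary layer}
\smallskip

The inviscid limit will be the potential vortex $\tom r^{-1}\bl e_\theta$. Its strength is given by the Batchelor-Wood formula \cite{Ba,Wo},
\begin{equation}\label{BW}
\tom=\Big(\frac1{2\pi}\int_0^{2\pi}(\omega+\dl f(\theta))^2d\theta\Big)^{1/2}.
\end{equation}
This vortex is joined to the boundary data by a layer $(u^{(0)}_p,v^{(1)}_p)(\theta,\zeta)$, where $\zeta=(r-1)/\e$. The layer solves the Prandtl system on $\bT\times[0,\infty)$,
\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&\big(\tom+u^{(0)}_p\big)\p_\theta u^{(0)}_p+\big(v^{(1)}_p-v^{(1)}_p(\theta,0)\big)\p_\zeta u^{(0)}_p-\p^2_\zeta u^{(0)}_p=0,\\
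&\p_\theta u^{(0)}_p+\p_\zeta v^{(1)}_p=0,\\
&u^{(0)}_p\big|_{\zeta=0}=\omega+\dl f(\theta)-\tom,\qquad \lim_{\zeta\to\infty}\big(u^{(0)}_p,v^{(1)}_p\big)=0.
\end{aligned}
\right.
\end{equation}
We call a solution of \eqref{prandtl} \emph{admissible} if it is smooth and $\tom+u^{(0)}_p$ lies between two positive constants. The profile used in \cite{PZ} is smooth and of size $O(\dl)$, so it is admissible for small $\dl$.

\medskip
{\bf\noindent Statement of the main results}
\smallskip

Fix $\chi\in C^\infty_c([1,\infty))$ with $\chi=1$ on $[1,2]$ and $\chi=0$ on $[3,\infty)$. We prove \cite[Theorem 1.1]{PZ} in the following form.

\begin{theorem}\label{thmain}
Let $\omega>0$, $f\in C^\infty(\bT)$ and $\e_0=\sqrt\omega/32$. There is $\dl_0>0$ such that the following holds for all $\dl\in(0,\dl_0]$ and $\e\in(0,\e_0]$. System \eqref{prandtl} has exactly one admissible solution, and system \eqref{nspolar} has a smooth solution $(u^\e,v^\e,p^\e)$ with
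\begin{equation}\label{mainest}
\Big|u^\e(\theta,r)-\frac{A^\e}r-\chi(r)u^{(0)}_p\Big(\theta,\frac{r-1}\e\Big)\Big|+|v^\e(\theta,r)|\le C\e\dl r^{-2}
\end{equation}
on $\bT\times[1,\infty)$. Here $A^\e$ is a constant with $|A^\e-\tom|\le C\e\dl$, and $C$ depends only on $\omega$, $f$ and $\chi$.
\end{theorem}

\begin{remark}
The only smallness condition on $\dl$ in the proof is $\dl\sum_n(1+|n|)|f_n|\le c(\omega)$, where $f_n$ are the Fourier coefficients of $f$. The proof also shows that the flow is very nearly irrotational outside the layer: by \eqref{smooth} below,
\[
|\operatorname{curl}\bl u^\e|\le C\dl\,\e^{-1}r^{-\sqrt\omega/(4\e)}.
\]
\end{remark}

The selection of an Euler flow with closed streamlines by a small viscosity goes back to Prandtl \cite{Pr}, Batchelor \cite{Ba} and Wood \cite{Wo}. Drivas-Iyer-Nguyen \cite{DIN} constructed periodic Prandtl layers along boundaries of non-constant curvature, and Gui-Xie-Xu \cite{GXX} studied which steady Euler flows can arise as inviscid limits. Steady Prandtl expansions along a moving wall were justified by Guo-Nguyen \cite{GN} for a plate and by Iyer \cite{Iy} for an arc of a rotating disc.

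For closed streamlines, Fei-Gao-Lin-Tao \cite{FGLT1,FGLT2} treated the disc and the annulus by building an approximate solution of high order and proving its linear stability. Later results concern a periodic strip (Fei-Pan-Zhao \cite{FPZ}), a disc with a point vortex (Chen-Fei-Lin-Zhao \cite{CFLZ}), an expanding annulus (Pan-Zhao-Zhao \cite{PZZ}) and counter-moving walls (Jia-Tao \cite{JT}).

The proof in \cite{PZ}, which is the only earlier proof of Theorem \ref{thmain} that we know, follows the scheme of \cite{FGLT1}. It takes the solvability of the Prandtl system and of its linearization from that paper, and it expands the solution to order $\e^{22}$. The remainder is then controlled by weighted energy estimates for four derivatives of the stream function, a pressure estimate, and a separate argument for the first Fourier mode. We use none of these steps.

As observed in \cite{PZ}, a rescaling turns Theorem \ref{thmain} into an existence result for the problem with unit viscosity,
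\begin{equation}\label{ns1}
\left\{
\begin{aligned}
&\bl u\cdot\nabla\bl u+\nabla p-\Delta\bl u=0,\qquad\nabla\cdot\bl u=0\qquad\text{in }\bR^2\setminus B,\\
&\bl u\big|_{\p B}=\lambda(1+\dl f(\theta))\bl e_\theta,\qquad \bl u\big|_{r\to\infty}=0.
\end{aligned}
\right.
\end{equation}
We thus recover \cite[Theorem 1.3]{PZ} as well.

\begin{theorem}\label{thmain1}
Let $f\in C^\infty(\bT)$. There are $\dl_0,C>0$, depending only on $f$, such that for all $\lambda\ge2^{10}$ and $\dl\in(0,\dl_0]$, system \eqref{ns1} has a smooth solution with
\[
|\bl u\cdot\bl e_\theta-\tilde\lambda r^{-1}|\le C\lambda\dl r^{-2},\qquad|\bl u\cdot\bl e_r|\le C\sqrt\lambda\,\dl r^{-2},
\]
where $\tilde\lambda$ is a constant with $|\tilde\lambda-\lambda|\le C\lambda\dl$.
\end{theorem}

The work closest to ours in method is that of Hillairet-Wittwer \cite{HW}. For each fixed $\lambda>\sqrt{48}$ they solved the exterior problem for zero-flux data near $\lambda\bl e_\theta$. They linearized the vorticity-stream function system about the potential vortex, solved each Fourier mode explicitly, and concluded by a fixed point argument. We follow this plan. What we add is a scaling and a choice of norms for which the argument is uniform in the Reynolds number and extends to $\e=0$. A mode-by-mode analysis of a boundary layer at a fast rotating disc, for a related forced problem, was carried out by Gallagher-Higaki-Maekawa \cite{GHM}.

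Several other ingredients are also known. The variable $\ln r$ is used in \cite{CFLZ,PZ}. Replacing a velocity boundary condition by integral conditions on the vorticity is classical; see Quartapelle and Valz-Gris \cite{QV}. For the unsteady inviscid limit, the vorticity formulation was used by Maekawa \cite{Ma}, and $L^1$ norms of the vorticity in the normal variable by Nguyen-Nguyen \cite{NN} and Kukavica-Vicol-Wang \cite{KVW}.

We use the following notation.
\begin{itemize}
\item Functions of $\theta$ or $(\theta,y)$ are real-valued. Their Fourier coefficients carry a subscript, as in $W=\sum_{n\in\bZ}W_n(y)e^{in\theta}$, and $\jn=1+|n|$. Dependence on $\e$ is shown by a superscript. Thus $W_0$ is a zero mode, whereas $W^0$ corresponds to $\e=0$.
\item $a\ls b$ means $a\le Cb$. Constants never depend on $\e$, $\dl$ or $n$.
\end{itemize}

\medskip
{\bf\noindent Strategy of proving Theorem \ref{thmain}}
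\smallskip

Let $\mu=\omega+\dl f_0$ be the mean speed of the wall. In the whole exterior domain we put
\begin{equation}\label{scaling}
r=e^{\e y},\qquad ru^\e=\mu+U,\qquad rv^\e=\e V,\qquad\operatorname{curl}\bl u^\e=\e^{-1}W.
\end{equation}
The vorticity form of \eqref{nspolar} is then the following system on $\bT\times[0,\infty)$:
\begin{equation}\label{system}
\left\{
\begin{aligned}
&(\mu+U)W_\theta+VW_y=W_{yy}+\e^2W_{\theta\theta},\\
&U_\theta+V_y=0,\qquad U_y-\e^2V_\theta=e^{2\e y}W,\\
&(U,V)\big|_{y=0}=(\dl(f-f_0),0).
\end{aligned}
\right.
\end{equation}
At $\e=0$ this is the vorticity form of the Prandtl system. Three observations allow us to treat all $\e\in[0,\e_0]$ at once.

First, the limiting flow is irrotational, so we may look for $W$ decaying exponentially in $y$ at a rate independent of $\e$. The slowly decaying part of the velocity need not be constructed separately, because the Biot-Savart law produces it. Its $n$-th mode carries the factor $e^{-\e|n|y}=r^{-|n|}$, which leads to the rate $r^{-2}$ in \eqref{mainest}.

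Second, recovering $V$ from $W$ costs one $\theta$-derivative. Since $\mu>0$, inverting $\mu\p_\theta-\p_y^2-\e^2\p_\theta^2$ gains one, uniformly in $\e$.

Third, the boundary condition for $U$ prescribes one integral of each nonzero mode $W_n$. If $W_n$ is measured in a weighted $L^1$ norm, this condition can be met without any loss.

Section \ref{sec2} states the two linear estimates, runs the contraction and proves both theorems. The linear estimates are proved in Section \ref{sec3}. In Section \ref{sec4} we identify the fixed point at $\e=0$ with the solution of \eqref{prandtl}.

\section{Preliminaries and proof of the main theorems}\label{sec2}

From now on,
\[
\gamma=\frac{\sqrt\omega}8,\qquad 0\le\e\le\e_0=\frac\gamma4,\qquad\sigma\in\{\gamma,2\gamma\},
\]
and $\dl|f_0|\le\omega/2$, so that $\omega/2\le\mu\le3\omega/2$. For a function $\varphi$ on $[0,\infty)$ let
\[
|\varphi|_\sigma=\int_0^\infty e^{\sigma y}|\varphi(y)|\,dy.
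\]
If $|\varphi|_\sigma$ and $|\varphi'|_\sigma$ are finite, then $\varphi(y)=-\int_y^\infty\varphi'$, and hence
\begin{equation}\label{sup}
|\varphi(y)|\le e^{-\sigma y}|\varphi'|_\sigma.
\end{equation}
Given an integer $k\ge0$ and a number $N\ge1$, put $m_n=(1+|n|/N)^k$. Note that $1\le m_{n+n'}\le m_nm_{n'}$. We define Banach spaces $X^k_\sigma$ and $Y^k_\sigma$, and a norm for boundary data $g(\theta)$, by
\begin{gather*}
\|W\|_{X^k_\sigma}=\sum_nm_n\big(\jn|W_n|_\sigma+|W_n'|_\sigma\big),\\
\|F\|_{Y^k_\sigma}=\sum_nm_n|F_n|_\sigma,\qquad[g]_k=\sum_nm_n\jn|g_n|.
\end{gather*}
Different values of $N$ give equivalent norms. We take $N=1$ except in Step 1 of the proof of Proposition \ref{propexist}, where a large $N$ is used to make $\dl_0$ independent of $k$.

We next recover the velocity from $W\in X^0_\gamma$. For $a\ge0$, the Dirichlet Green function of $-\p_y^2+a^2$ on the half-line is
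\begin{equation}\label{green}
G_a(y,z)=\frac12\int_{|y-z|}^{y+z}e^{-at}\,dt.
\end{equation}
In particular $G_0(y,z)=\min\{y,z\}$. Define
\begin{equation}\label{BS}
\begin{gathered}
\Phi_n(y)=-\int_0^\infty G_{\e|n|}(y,z)e^{2\e z}W_n(z)\,dz,\qquad M^\e[W]=\int_0^\infty e^{2\e z}W_0(z)\,dz,\\
U^\e[W]=M^\e[W]+\Phi_y,\qquad V^\e[W]=-\Phi_\theta.
\end{gathered}
\end{equation}
We have $\Phi_n''-\e^2n^2\Phi_n=e^{2\e y}W_n$ and $\Phi_n(0)=0$. So $(U^\e[W],V^\e[W])$ satisfies the second line of \eqref{system}, and $V^\e[W]$ vanishes at $y=0$. Since $\p_yG_a(0,z)=e^{-az}$, we also have
\begin{equation}\label{trace}
U^\e_0[W](0)=0,\qquad U^\e_n[W](0)=-\int_0^\infty e^{-\e(|n|-2)z}W_n(z)\,dz\quad(n\ne0).
\end{equation}
Finally, we define $E^\e[W]$ by
\begin{equation}\label{defE}
U^\e[W]=M^\e[W]-\int_y^\infty W(\theta,z)\,dz+E^\e[W].
\end{equation}

\begin{lemma}\label{lemvel}
For all $n\in\bZ$ and $y\ge0$, with constants depending only on $\omega$,
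\begin{align}
|E^\e_n[W](y)|&\ls\e\jn e^{-\e y}|W_n|_\gamma,\label{vel1}\\
|V^\e_n[W](y)|&\ls\jn e^{-\e y}|W_n|_\gamma,\label{vel2}\\
|V^\e_n[W](y)-V^0_n[W](y)|&\ls\e\jn^2y\,|W_n|_\gamma.\label{vel3}
\end{align}
\end{lemma}

The proof is given in Section \ref{sec3}. Observe that $E^0[W]=0$ and $|M^\e[W]|\le|W_0|_\gamma$. Also $M^\e[W]-M^0[W]=-E^\e_0[W](0)$, by \eqref{trace} and \eqref{defE}. Hence \eqref{defE} and \eqref{vel1} give
\begin{equation}\label{vel4}
\begin{gathered}
|U^\e_n[W]|\ls\jn|W_n|_\gamma,\qquad|U^\e_n[W]-U^0_n[W]|\ls\e\jn|W_n|_\gamma,\\
|M^\e[W]-M^0[W]|\ls\e|W_0|_\gamma.
\end{gathered}
\end{equation}

Introduce the operators
\[
L^\e=\mu\p_\theta-\p_y^2-\e^2\p_\theta^2,\qquad Q^\e(W,Z)=U^\e[W]Z_\theta+V^\e[W]Z_y.
\]
To solve \eqref{system}, it now suffices to solve the following problem for $W$ alone:
\begin{equation}\label{problem}
L^\e W=-Q^\e(W,W),\qquad U^\e[W]\big|_{y=0}=\dl(f-f_0).
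\end{equation}
Until smoothness is established, equations are understood mode by mode, as distributions in $y$. By \eqref{vel2} and \eqref{vel4},
\[
|Q^\e(W,Z)_n|_\sigma\ls\sum_{j+l=n}\langle j\rangle|W_j|_\gamma\big(|l|\,|Z_l|_\sigma+|Z_l'|_\sigma\big).
\]
We multiply by $m_n\le m_jm_l$ and sum over $n$ to get
\begin{equation}\label{bilinear}
\|Q^\e(W,Z)\|_{Y^k_\sigma}\le K\|W\|_{X^k_\sigma}\|Z\|_{X^k_\sigma},
\end{equation}
where $K$ depends only on $\omega$. The matching linear estimate, also proved in Section \ref{sec3}, is the following. We use the same letter $K$ for the larger of the two constants.

\begin{proposition}\label{proplinear}
Let $F\in Y^k_\sigma$, and let $g$ satisfy $[g]_k<\infty$ and $g_0=0$. Then the problem
\begin{equation}\label{linear}
L^\e W=F,\qquad U^\e[W]\big|_{y=0}=g
\end{equation}
has exactly one solution $W\in X^k_\sigma$, and
\begin{equation}\label{linearest}
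\|W\|_{X^k_\sigma}\le K\big(\|F\|_{Y^k_\sigma}+[g]_k\big).
\end{equation}
The constant $K$ depends only on $\omega$. In particular it is independent of $\e\in[0,\e_0]$, $k$ and $N$.
\end{proposition}

\subsection{Solvability of the rescaled vorticity equation}

\begin{proposition}\label{propexist}
There is $\dl_0>0$ such that for $\dl\in(0,\dl_0]$ and $\e\in[0,\e_0]$, problem \eqref{problem} has a smooth solution $W^\e$ with the following properties. For all $j,k,l\ge0$ we have $\|W^\e\|_{X^k_{2\gamma}}\le C_k\dl$ and
\begin{equation}\label{smooth}
\big|\p_\theta^j\p_y^l\big(U^\e[W^\e],V^\e[W^\e]\big)\big|+e^{2\gamma y}\big|\p_\theta^j\p_y^lW^\e\big|\le C_{j,l}\dl.
\end{equation}
Moreover,
\begin{equation}\label{lipschitz}
\|W^\e-W^0\|_{X^0_\gamma}\le C\e\dl.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1. Contraction.} Put $\rho=4K\dl[f]_0$, and choose $\dl_0$ so that $4K^2\rho\le1$ for $\dl\le\dl_0$. Fix $k\ge0$. By dominated convergence there is $N=N(k,f)$ for which $[f]_k\le2[f]_0$, and we use this $N$ in the norms.

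Let $T(W)$ be the solution of \eqref{linear} with $F=-Q^\e(W,W)$ and $g=\dl(f-f_0)$. For $W,Z$ in the closed ball of radius $\rho$ in $X^k_{2\gamma}$, estimates \eqref{bilinear} and \eqref{linearest} give
\begin{gather*}
\|T(W)\|_{X^k_{2\gamma}}\le K^2\rho^2+2K\dl[f]_0\le\rho,\\
\|T(W)-T(Z)\|_{X^k_{2\gamma}}\le2K^2\rho\|W-Z\|_{X^k_{2\gamma}}\le\tfrac12\|W-Z\|_{X^k_{2\gamma}}.
\end{gather*}
So $T$ has a unique fixed point $W^\e$ in this ball. The ball is contained in the one for $k=0$, and therefore $W^\e$ does not depend on $k$. Returning to $N=1$ costs at most a factor $N^k$. Hence $\|W^\e\|_{X^k_{2\gamma}}\le C_k\dl$ for every $k$, and $\|W^\e\|_{X^0_{2\gamma}}\le\rho$.

\smallskip
{\bf Step 2. Smoothness.} Write $W,U,V$ for $W^\e,U^\e[W^\e],V^\e[W^\e]$. By Step 1, \eqref{problem} and \eqref{bilinear}, we have $\|W_{yy}\|_{Y^k_{2\gamma}}\le C_k\dl$ for every $k$. It then follows from \eqref{sup}, \eqref{vel2} and \eqref{vel4} that $U$, $V$, $e^{2\gamma y}W$, $e^{2\gamma y}W_y$ and all their $\theta$-derivatives are continuous and $O(\dl)$. The equations \eqref{system} say that
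\[
U_y=\e^2V_\theta+e^{2\e y}W,\qquad V_y=-U_\theta,\qquad W_{yy}=(\mu+U)W_\theta+VW_y-\e^2W_{\theta\theta}.
\]
They express the $y$-derivative of $(U,V,W,W_y)$ through this vector and its $\theta$-derivatives. Induction on $l$ gives smoothness and \eqref{smooth}.

\smallskip
{\bf Step 3. Comparison with $\e=0$.} The difference $D=W^\e-W^0\in X^0_\gamma$ solves
\[
L^\e D=-Q^\e(D,W^\e)-Q^\e(W^0,D)+R,\qquad U^\e[D]\big|_{y=0}=h,
\]
where
\[
R=\e^2W^0_{\theta\theta}+(Q^0-Q^\e)(W^0,W^0),\qquad h=\big(U^0[W^0]-U^\e[W^0]\big)\big|_{y=0}.
\]
By \eqref{trace}, $h_0=0$. We estimate $h$ and $R$ by \eqref{vel3} and \eqref{vel4}. The factor $y$ in \eqref{vel3} is absorbed by $ye^{\gamma y}\ls e^{2\gamma y}$, which is the reason for using two exponents $\sigma$. This gives
\[
[h]_0\ls\e\|W^0\|_{X^1_{2\gamma}}\ls\e\dl,\qquad
\|R\|_{Y^0_\gamma}\ls\e^2\|W^0\|_{X^1_{2\gamma}}+\e\|W^0\|^2_{X^1_{2\gamma}}\ls\e\dl.
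\]
Now Proposition \ref{proplinear} and \eqref{bilinear}, with $k=0$ and $\sigma=\gamma$, yield
\[
\|D\|_{X^0_\gamma}\le2K^2\rho\|D\|_{X^0_\gamma}+C\e\dl.
\]
Since $2K^2\rho\le\frac12$, estimate \eqref{lipschitz} follows.
\end{proof}

For $\e\in[0,\e_0]$ we set
\[
A^\e=\mu+M^\e[W^\e].
\]
The next proposition, proved in Section \ref{sec4}, describes the solution at $\e=0$.

\begin{proposition}\label{propprandtl}
If $\dl_0$ is small enough, then $A^0=\tom$, and
\begin{equation}\label{profile}
u^{(0)}_p(\theta,\zeta)=-\int_\zeta^\infty W^0(\theta,z)\,dz,\qquad v^{(1)}_p(\theta,\zeta)=\int_\zeta^\infty\p_\theta u^{(0)}_p(\theta,z)\,dz
\end{equation}
is the unique admissible solution of \eqref{prandtl}. For all $j,l\ge0$,
\begin{equation}\label{profileest}
\big|\p_\theta^j\p_\zeta^l\big(u^{(0)}_p,v^{(1)}_p\big)\big|\le C_{j,l}\dl e^{-2\gamma\zeta}.
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thmain}}

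Let $\e\in(0,\e_0]$, and write $W,U,V$ for $W^\e,U^\e[W^\e],V^\e[W^\e]$. Define $u^\e=(\mu+U)/r$ and $v^\e=\e V/r$, where $r=e^{\e y}$. Since $r\p_r=\e^{-1}\p_y$, the last two lines of \eqref{system} show that $\bl u^\e$ is divergence free, takes the prescribed value at $r=1$, and has vorticity
\[
w:=\frac{(ru^\e)_r-v^\e_\theta}r=\frac{U_y-\e^2V_\theta}{\e r^2}=\frac W\e.
\]

{\bf\noindent The pressure.} In terms of $H=p^\e+\frac12|\bl u^\e|^2$, the two momentum equations in \eqref{nspolar} are $H_\theta=\e^2rw_r-rv^\e w$ and $rH_r=ru^\e w-\e^2w_\theta$. Equivalently,
\[
dH=(W_y-VW)\,d\theta+\big((\mu+U)W-\e^2W_\theta\big)\,dy.
\]
The form on the right is closed by \eqref{system}. Its period $\int_\bT(W_y-VW)\,d\theta$ is therefore independent of $y$. By \eqref{smooth} the period tends to $0$ as $y\to\infty$, so it vanishes. Thus the form is exact on $\bT\times[0,\infty)$, and the momentum equations hold with a smooth single-valued pressure.

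\smallskip
{\bf\noindent The error estimate.} Let $D=W^\e-W^0$. Since $A^0=\tom$, estimates \eqref{vel4} and \eqref{lipschitz} give
\[
|A^\e-\tom|\le|M^\e[D]|+|M^\e[W^0]-M^0[W^0]|\ls\e\dl.
\]
By \eqref{defE} and \eqref{profile},
\[
ru^\e-A^\e-u^{(0)}_p(\theta,y)=-\int_y^\infty D(\theta,z)\,dz+E^\e[W^\e].
\]
The integral is bounded by $e^{-\gamma y}\|D\|_{X^0_\gamma}\ls\e\dl e^{-\e y}$. By \eqref{vel1} and \eqref{vel2}, both $E^\e[W^\e]$ and $rv^\e=\e V^\e[W^\e]$ are $O(\e\dl e^{-\e y})$ as well. As $e^{-\e y}=r^{-1}$, we obtain
\begin{equation}\label{logest}
\Big|u^\e-\frac{A^\e+u^{(0)}_p(\theta,y)}r\Big|+|v^\e|\ls\e\dl r^{-2}.
\end{equation}
In particular $\bl u^\e\to0$ as $r\to\infty$, so \eqref{nspolar} is satisfied.

It remains to pass from $y$ to $\zeta=(e^{\e y}-1)/\e$ and to insert the cut-off. We have
\[
0\le\zeta-y\le\e y^2e^{\e y},\qquad|r^{-1}-\chi(r)|\ls r-1\le\e ye^{\e y}.
\]
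Hence, by \eqref{profileest} and the mean value theorem,
\[
\big|r^{-1}u^{(0)}_p(\theta,y)-\chi(r)u^{(0)}_p(\theta,\zeta)\big|\ls\e\dl(y+y^2)e^{(\e-2\gamma)y}\ls\e\dl e^{-2\e y}=\e\dl r^{-2}.
\]
Together with \eqref{logest}, this proves \eqref{mainest}. \qed

\subsection{Proof of Theorem \ref{thmain1}}

Apply Theorem \ref{thmain} with $\omega=1$ and $\e=\lambda^{-1/2}\le1/32$. Then $(\bl u,p)=(\lambda\bl u^\e,\lambda^2p^\e)$ solves \eqref{ns1}. Put $\tilde\lambda=\lambda A^\e$. We have $|A^\e-1|\ls\dl$, and $|\chi u^{(0)}_p|\ls\dl r^{-2}$ because $\chi$ has compact support. The stated bounds follow on multiplying \eqref{mainest} by $\lambda$. \qed

\section{Linear estimates for the rescaled vorticity equation}\label{sec3}

In this section all constants depend only on $\omega$.

\subsection{Estimates of the velocity}

\begin{proof}[Proof of Lemma \ref{lemvel}]
Put $a=\e|n|$. By \eqref{BS} and \eqref{defE},
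\begin{gather*}
E^\e_n[W](y)=-\int_0^\infty\big(e^{2\e z}\p_yG_a(y,z)-\mathbf 1_{z>y}\big)W_n(z)\,dz,\\
V^\e_n[W](y)=in\int_0^\infty e^{2\e z}G_a(y,z)W_n(z)\,dz.
\end{gather*}
Since $3\e\le3\gamma/4$, we have $ze^{3\e z}\ls e^{\gamma z}$. It is therefore enough to bound the kernels by suitable multiples of $ze^{3\e z}$.

If $n\ne0$, then $a\ge\e$, and \eqref{green} gives
\begin{equation}\label{ker1}
0\le G_a(y,z)\le\min\{y,z\}e^{-a|y-z|}\le ze^{\e(z-y)}.
\end{equation}
This proves \eqref{vel2}, which is trivial for $n=0$.

Next, differentiation of \eqref{green} yields
\[
\p_yG_a(y,z)-\mathbf 1_{z>y}=
\begin{cases}
-aG_a(y,z),&z<y,\\
\frac12\big(e^{-a(z+y)}+e^{-a(z-y)}\big)-1,&z>y.
\end{cases}
\]
Both expressions vanish if $n=0$. If $n\neq0$, both are at most $aze^{\e(z-y)}$ in absolute value: the first by \eqref{ker1}, and the second because $1-e^{-t}\le t$. Using also $e^{2\e z}-1\le2\e ze^{2\e z}$, we find for every $n$
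\[
\big|e^{2\e z}\p_yG_a(y,z)-\mathbf 1_{z>y}\big|\le(a+2\e)ze^{3\e z}e^{-\e y}.
\]
This proves \eqref{vel1}.

Finally, $0\le G_0-G_a\le\frac12\int_{|y-z|}^{y+z}at\,dt=ayz$ and $G_a\le y$. Thus
\[
\big|e^{2\e z}G_a(y,z)-G_0(y,z)\big|\le(a+2\e)yze^{2\e z},
\]
which proves \eqref{vel3}.
\end{proof}

\subsection{Estimates of the vorticity}

\begin{proof}[Proof of Proposition \ref{proplinear}]
Problem \eqref{linear} decouples into Fourier modes. We show that the $n$-th problem has exactly one solution with $|W_n|_\sigma<\infty$, and that
\begin{equation}\label{modeest}
\jn|W_n|_\sigma+|W_n'|_\sigma\ls|F_n|_\sigma+\jn|g_n|.
\end{equation}
Uniqueness gives $W_{-n}=\overline{W_n}$, so $W$ is real. Multiplying \eqref{modeest} by $m_n$ and summing then gives \eqref{linearest}.

\smallskip
{\bf\noindent The zero mode.} By \eqref{trace} the boundary condition holds automatically, and the equation is $-W_0''=F_0$. Let $I\varphi(y)=\int_y^\infty\varphi$. Fubini's theorem gives $|I\varphi|_\sigma\le\sigma^{-1}|\varphi|_\sigma$. So $W_0=-I(IF_0)$ is a solution satisfying \eqref{modeest}. It is unique, because no nonzero affine function has finite norm.

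\smallskip
{\bf\noindent The nonzero modes.} By \eqref{trace}, we must solve
\begin{equation}\label{ode}
-W_n''+\kappa^2W_n=F_n,\qquad\int_0^\infty e^{-bz}W_n(z)\,dz=-g_n,
\end{equation}
where
\[
\kappa^2=\e^2n^2+i\mu n,\quad\re\kappa>0,\qquad b=\e(|n|-2).
\]
Since $\re(\kappa^2)\ge0$, we have $\re\kappa\ge|\kappa|/\sqrt2\ge\sqrt{\mu/2}\ge4\gamma\ge2\sigma$. From this and the definitions of $\kappa$ and $b$,
\begin{equation}\label{kappa}
\re\kappa-\sigma\ge\frac{|\kappa|}3,\qquad|\kappa|\ls\jn\ls|\kappa|^2,\qquad b\ge-\sigma,\qquad|b|\le\e|n|\le|\kappa|.
\end{equation}
A particular solution of the differential equation is
\[
P(y)=\frac1{2\kappa}\int_0^\infty e^{-\kappa|y-z|}F_n(z)\,dz.
\]
By $e^{\sigma y}\le e^{\sigma|y-z|}e^{\sigma z}$, Fubini's theorem and \eqref{kappa},
\[
|P|_\sigma\le3|\kappa|^{-2}|F_n|_\sigma,\qquad|P'|_\sigma\le3|\kappa|^{-1}|F_n|_\sigma.
\]
The solutions of finite norm are exactly the functions $W_n=P+ce^{-\kappa y}$. As $\re\kappa+b>0$, the integral condition in \eqref{ode} holds if and only if
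\[
c=-(\kappa+b)\Big(g_n+\int_0^\infty e^{-bz}P(z)\,dz\Big).
\]
By \eqref{kappa}, $|c|\le2|\kappa|(|g_n|+|P|_\sigma)$ and $|e^{-\kappa y}|_\sigma\le3/|\kappa|$. The two factors $|\kappa|$ cancel, and we obtain
\[
|W_n|_\sigma+|\kappa|^{-1}|W_n'|_\sigma\ls|g_n|+|\kappa|^{-2}|F_n|_\sigma.
\]
Multiplying by $\jn$ and using $|\kappa|\ls\jn\ls|\kappa|^2$ gives \eqref{modeest}.
\end{proof}

\section{Identification of the boundary layer profile}\label{sec4}

We finish with the proof of Proposition \ref{propprandtl}. The derivation of \eqref{BW} in von Mises variables is the classical one \cite{Ba,Wo}, and the uniqueness proof is the usual $L^1$ argument based on Kato's inequality \cite{Ka}. We denote the normal variable by $y$.

\subsection{The Prandtl equation}

Define $(u^{(0)}_p,v^{(1)}_p)$ by \eqref{profile}. Estimate \eqref{profileest} follows by integrating \eqref{smooth}. Put $\bar u=\mu+U^0[W^0]$ and $\bar v=V^0[W^0]$. By \eqref{system} with $\e=0$, we have $\bar u_y=W^0$ and
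\begin{equation}\label{pr1}
\bar u_\theta+\bar v_y=0,\qquad(\bar u,\bar v)\big|_{y=0}=(\omega+\dl f,0).
\end{equation}
Together with \eqref{defE} and $E^0=0$, this gives
\[
\bar u=A^0+u^{(0)}_p,\qquad\bar v=v^{(1)}_p-v^{(1)}_p(\theta,0).
\]
Moreover, the first line of \eqref{system} shows that
\[
\p_y\big(\bar u\bar u_\theta+\bar v\bar u_y-\bar u_{yy}\big)=\bar uW^0_\theta+\bar vW^0_y-W^0_{yy}+(\bar u_\theta+\bar v_y)W^0=0.
\]
The expression being differentiated tends to $0$ as $y\to\infty$, by \eqref{profileest}. Hence
\begin{equation}\label{pr2}
\bar u\bar u_\theta+\bar v\bar u_y=\bar u_{yy}.
\end{equation}
By \eqref{vel4} and $\|W^0\|_{X^0_{2\gamma}}\le\rho$, we have $|\bar u-\omega|\le C(\omega)\dl[f]_0$. We decrease $\dl_0$ so that this is at most $\omega/2$. Then \eqref{profile} is an admissible solution of \eqref{prandtl}, provided that $A^0=\tom$.

\subsection{The Batchelor-Wood formula and uniqueness}

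Let $(\bar u,\bar v)$ be any smooth solution of \eqref{pr1}--\eqref{pr2} with $\bar u$ between two positive constants. Put $\psi=\int_0^y\bar u(\theta,z)\,dz$, so that $\psi_y=\bar u$ and $\psi_\theta=-\bar v$. The map $(\theta,y)\mapsto(\theta,\psi)$ is a diffeomorphism of $\bT\times[0,\infty)$. Writing $\bar u=q(\theta,\psi)$, we have $\bar u\bar u_\theta+\bar v\bar u_y=qq_\theta$ and $\bar u_{yy}=q(qq_\psi)_\psi$. Therefore
\begin{equation}\label{mises}
2q_\theta=(q^2)_{\psi\psi},\qquad q\big|_{\psi=0}=\omega+\dl f.
\end{equation}
Integrating in $\theta$, we see that $\int_\bT q^2\,d\theta$ is an affine function of $\psi$. It is bounded, so it is constant and equal to $2\pi\tom^2$. For the solution constructed above, $q\to A^0>0$ uniformly as $\psi\to\infty$. Thus $A^0=\tom$.

For uniqueness, note that every admissible solution of \eqref{prandtl} gives such a pair $(\bar u,\bar v)$, namely $\bar u=\tom+u_p^{(0)}$ and $\bar v=v_p^{(1)}-v_p^{(1)}(\theta,0)$. Two admissible solutions thus give bounded positive solutions $q,\hat q$ of \eqref{mises}. The functions $S=q^2-\hat q^2$ and $q-\hat q$ have the same sign. Hence, in the sense of distributions,
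\[
\p_\psi^2|S|\ge(\sgn S)S_{\psi\psi}=2\sgn(q-\hat q)\,\p_\theta(q-\hat q)=2\p_\theta|q-\hat q|.
\]
The inequality here is the limit as $\eta\to0$ of $\p_\psi^2\sqrt{S^2+\eta^2}\ge SS_{\psi\psi}/\sqrt{S^2+\eta^2}$. Integrating in $\theta$ shows that $J(\psi)=\int_\bT|S|\,d\theta$ is convex. A bounded convex function on $[0,\infty)$ is nonincreasing, and $J\ge0=J(0)$. So $J\equiv0$ and $q=\hat q$.

Finally, $q$ determines $\bar u$ through $y=\int_0^\psi q(\theta,t)^{-1}dt$. The function $v^{(1)}_p$ is then determined by the divergence condition and its decay at infinity. This completes the proof of Proposition \ref{propprandtl}. \qed

\end{document}
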